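\documentclass[11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry,enumitem}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\setlist[enumerate]{label={\rm(\alph*)}}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\title[A short proof of partition universality]{A short proof of partition
universality for graphs of bounded degeneracy and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

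\begin{abstract}
Allen and B\"ottcher proved that for $p\ge N^{\mu-1/D}$ the random graph
$G(N,p)$ is likely to have, in every $r$-colouring of its edges, a colour class
containing all $D$-degenerate graphs of bounded degree on $cN$ vertices. We give
a short, self-contained proof, built around a single switching. It needs only
$p\ge CN^{-1/D}$, which is optimal up to the constant, and it applies to all
bounded degree graphs of given $2$-density. It therefore also removes the
polylogarithmic factor from a recent theorem of Campos, Dahia, Marciano and
Mota.
\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem guarantees a monochromatic copy of any given graph $F$ in every
$r$-colouring of the edges of a large enough clique. Often a much sparser host
graph will do. The fewest edges that such a host can have is the
\emph{size-Ramsey number} $\hat r_r(F)$, introduced by Erd\H{o}s, Faudree,
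Rousseau and Schelp~\cite{EFRS}.

For $n$-vertex graphs of maximum degree $\Delta$, the theorem of Chv\'atal,
R\"odl, Szemer\'edi and Trotter~\cite{CRST} gives $\hat r_r(F)=O(n^2)$. Linearly
many edges suffice for paths~\cite{Beck} and for trees of bounded
degree~\cite{FP}, but not for all graphs of maximum degree three~\cite{RS,Tikh}.
Kohayakawa, R\"odl, Schacht and Szemer\'edi~\cite{KRSS} obtained the first
general subquadratic bound, $n^{2-1/\Delta+o(1)}$, and the case $\Delta=3$ was
subsequently improved in~\cite{CNT,DP}.

The host in~\cite{KRSS} is the binomial random graph $G(N,p)$, and it serves for
all the target graphs at once. A graph is \emph{$r$-partition universal} for a
class if every $r$-colouring of its edges has a single colour class that
contains each member of the class. We write $\cG(\Delta,n)$ for the graphs with
at most $n$ vertices and maximum degree at most $\Delta$. The subclass
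$\cG(D,\Delta,n)$ consists of those that are \emph{$D$-degenerate}, meaning that
in some vertex order no vertex has more than $D$ earlier neighbours. The main
results of Allen and B\"ottcher~\cite{AB} are as follows.

\begin{theorem}[Allen and B\"ottcher]\label{thm:AB}
Given $r,D,\Delta\in\mathbb N$ and $\mu>0$, there is $c>0$ such that $G(N,p)$ is
a.a.s.\ $r$-partition universal
\begin{enumerate}
\item for $\cG(D,\Delta,cN)$, if $p\ge N^{\mu-1/D}$;
\item for $\cG(\Delta,cN)$, if $\Delta\ge4$ and $p\ge N^{\mu-1/(\Delta-1)}$, or
if $\Delta=3$ and $p\ge c^{-1}N^{-2/5}$;
\item for the $K_4$-free members of $\cG(3,cN)$, if $p\ge N^{\mu-1/2}$.
\end{enumerate}
\end{theorem}

Their proof combines a strengthened sparse regularity lemma, a sparse counting
lemma and Spencer's extension counts with a look-ahead embedding. We shall deduce
Theorem~\ref{thm:AB} from a more general statement. For $\lambda\ge1$, let
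$\cF(\lambda,\Delta,n)$ consist of those $F\in\cG(\Delta,n)$ whose
\emph{$2$-density} is at most $\lambda$, that is, for which
\begin{equation}\label{eq:dens}
e(J)-1\le\lambda\big(v(J)-2\big)
\qquad\text{for all $J\subseteq F$ with $v(J)\ge2$.}
\end{equation}

\begin{theorem}\label{thm:main}
Given $r,\Delta\in\mathbb N$, there are $c,C>0$ such that for every fixed
$\lambda\ge1$ and every $p\ge CN^{-1/\lambda}$, the graph $G(N,p)$ is a.a.s.\
$r$-partition universal for $\cF(\lambda,\Delta,cN)$.
\end{theorem}

For a single fixed graph $F$ this is the upper bound in the random Ramsey theorem
of R\"odl and Ruci\'nski~\cite{RR}. The closest earlier result is due to Campos,
Dahia, Marciano and Mota~\cite[Theorem~1.3]{CDMM}, who proved
Theorem~\ref{thm:main} for $p\ge CN^{-1/\lambda}(\log N)^3$. They state that they
expect the logarithms to be unnecessary, but that their methods do not show this.
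For the class $\cG(\Delta,cN)$ they do reach $p=CN^{-2/(\Delta+2)}$, by treating
copies of $K_{\Delta+1}$ separately. Campos, Morris, Morris and
Riordan~\cite{CMMR} proved a related uncoloured result for spanning graphs, with
$p\ge N^{\mu-1/\lambda}$.

The argument of~\cite{CDMM} is the simplest previous route to
Theorem~\ref{thm:AB} that we know. It rests on a container theorem of Campos and
Cheng~\cite{CC}, who start from containers of Campos and Samotij~\cite{CS} and
run a multi-round fragmentation process to construct a cover of small weight.
Szemer\'edi's regularity lemma and a count of embeddings are then used to find a
copy of $F$ that avoids this cover. We keep the outer frame of that argument, but
need no cover, no fragmentation process and no regularity lemma. In their place
is one switching, applied to one connected subgraph of $F$. The only results we
use without proof are Ramsey's theorem and the inequalities of Markov and
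Chernoff. Section~\ref{sec:outline} says which ideas are borrowed.

The sharper range of $p$ settles the order of magnitude in the extremal problem
studied in~\cite{AB}. Allen, B\"ottcher and Liebenau~\cite{ABL} showed that a
graph containing all members of $\cG(D,2D+1,n)$ has $\Omega(n^{2-1/D})$ edges.
Together with Theorem~\ref{thm:main} for $\lambda=D$ and $N=\lceil n/c\rceil$
(see Lemma~\ref{lem:dens}), this gives the following.

\begin{corollary}
Fix $r,D\ge1$ and $\Delta\ge2D+1$. The least number of edges in an $r$-partition
universal graph for $\cG(D,\Delta,n)$ is $\Theta(n^{2-1/D})$.
\end{corollary}

\subsection*{Organisation}
Section~\ref{sec:prelim} collects notation and elementary facts.
Section~\ref{sec:outline} explains the strategy and states three lemmas, from
which Theorems~\ref{thm:AB} and~\ref{thm:main} are derived in
Section~\ref{sec:main}. The lemmas are proved in Sections~\ref{sec:switch},
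\ref{sec:cont} and~\ref{sec:rich}. The new argument is the one in
Section~\ref{sec:switch}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Host graphs have vertex set $[N]$ and are identified with their edge sets. Thus
$|G|$ counts the edges of $G$, and $G+e$ means $G\cup\{e\}$. For disjoint vertex
sets $X$ and $Y$, the number of edges of $G$ between them is $e_G(X,Y)$. A graph
is \emph{$F$-free} if it contains no copy of $F$. We write $G_q$ for the random
subgraph of $G$ that keeps each edge independently with probability $q$.
Logarithms are natural.

\subsection{Probabilistic tools}
Chernoff's inequality~\cite[Theorem~2.1]{JLR} states that a binomial random
variable $X$ satisfies $\Prob(X\le\Exp X-t)\le\exp\big(-t^2/(2\Exp X)\big)$ for
$t\ge0$.

If $S\subseteq G$, then $G_q\cup S$ is distributed as $G_q$ conditioned on
containing $S$. Hence for every family $\cA$ of graphs,
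\begin{equation}\label{eq:plant}
\Prob(G_q\cup S\in\cA)=q^{-|S|}\,\Prob(G_q\in\cA\text{ and }S\subseteq G_q).
\end{equation}

\subsection{Densities of graphs}

\begin{lemma}\label{lem:dens}
A graph satisfies~\eqref{eq:dens}
\begin{enumerate}
\item with $\lambda=D$, if it is $D$-degenerate;
\item with $\lambda=(\Delta+2)/2$, if it has maximum degree at most $\Delta$;
\item with $\lambda=2$, if it is $K_4$-free and has maximum degree at most $3$.
\end{enumerate}
Moreover, for fixed $\lambda\ge1$ and $\Delta$ and large $N$, the class
$\cF(\lambda,\Delta,N)$ has at most $\exp(2N^{2-1/\lambda})$ members up to
isomorphism.
\end{lemma}

\begin{proof}
Let $J$ be a subgraph with $v\ge2$ vertices. In (a), the first two vertices of
$J$ in the degeneracy order span at most one edge, and each later vertex adds at
most $D$. In (b), we have $e(J)-1\le\binom v2-1=\frac{v+1}2(v-2)$ if
$v\le\Delta+1$, and $e(J)-1\le\frac\Delta2v-1\le\frac{\Delta+2}2(v-2)$ otherwise.
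In (c) we need $e(J)\le2v-3$. This follows from $K_4$-freeness if $v\le4$, and
from $e(J)\le\lfloor3v/2\rfloor$ if $v\ge5$.

There are $\exp\big(O(N\log N)\big)$ graphs in $\cG(\Delta,N)$, which proves the
last statement for $\lambda>1$. For $\lambda=1$ the class consists of forests. A
depth-first search describes a $k$-vertex forest by $2k$ bits, and
$\sum_{k\le N}4^k\le\exp(2N)$.
\end{proof}

\section{Proof strategy and main lemmas}\label{sec:outline}

Almost all the work goes into an uncoloured statement about one graph $F$: if $G$
is suitably dense, then $G_q$ is $F$-free with probability
$\exp\big(-\Omega(qN^2)\big)$. Bounds of this strength, with a loss in $q$, are
also central to~\cite{CC,CMMR}.

To prove it, we plant a random copy of a growing part of $F$ on top of $W=G_q$,
and estimate the probability that the union stays $F$-free. Suppose that a newly
planted edge $e$ completes a copy $H$ of $F$. This copy may overlap the planted
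one in many places, and describing the whole overlap is too expensive. We look
only at the \emph{component} $J$ of the overlap that contains $e$. We move the
other edges of $J$ into $W$, and we unplant the vertices of $J$. All further
planted edges at these vertices disappear, but since $J$ is a component,
\emph{none of them belongs to $H$}. So $H$ can be recovered from $e$ and the new
configuration, and $J$ can then be located in $H$ in $O(1)^{v(J)}$ ways.

Moving the edges costs a factor $q^{-(e(J)-1)}$, and unplanting gains a factor of
about $N^{-v(J)}$. There are on average only $\delta N^2$ choices for $e$, unless
the probability in question is already exponentially small. By~\eqref{eq:dens},
the resulting sum over $J$ is bounded by a geometric series with small total.

Locating a fragment inside a canonically chosen copy is the device behind the
Park--Pham theorem~\cite{PP} and its precursors~\cite{ALWZ,FKNP}. The variant
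that retains one edge $e$ appears in the switching lemma of~\cite[Lemma~3.3]{CC},
which Campos and Cheng attribute to ChatGPT. Comparing numbers of partial
embeddings as vertices are removed is a local lemma argument in the style of
Rosenfeld~\cite{Ros}, used in this context in~\cite[Proposition~3.2]{CDMM}. Our
Claim~\ref{cl:lower} corresponds to Claim~3.4 there. What we add is to perform
the switching inside this comparison, and on one component only.

\subsection{Main lemmas and definitions}
We first make `suitably dense' precise. Throughout, $\Delta\ge2$ is fixed.

\begin{definition}[rich graphs]
For $0<d\le1$ put $\beta(d)=d^\Delta/8$ and $\eps(d)=\beta(d)^\Delta/(4\Delta)$.
A graph $G\subseteq K_N$ is \emph{$\alpha$-rich} if there are $d\in[\alpha,1]$
and disjoint vertex sets $V_0,\dots,V_\Delta$ of a common size $s\ge\alpha N$
such that $e_G(X,Y)\ge d|X||Y|$ whenever $X\subseteq V_i$ and $Y\subseteq V_j$,
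with $i\ne j$, both have at least $\eps(d)s$ vertices.
\end{definition}

\begin{lemma}[exponential bound]\label{lem:exp}
For every $\alpha\in(0,1)$ there are $c,\gamma\in(0,1)$ and $K\ge1$ with the
following property. If $\lambda\ge1$ and $KN^{-1/\lambda}\le q\le1$, then every
$\alpha$-rich $G\subseteq K_N$ and every $F\in\cF(\lambda,\Delta,cN)$ satisfy
\[\Prob(G_q\text{ is $F$-free})\le\exp(-\gamma qN^2).\]
\end{lemma}

Two further lemmas carry this bound over to colourings. Neither is new in
substance, and we prove both. The first is a form of the hard-core container
lemma of Campos and Samotij~\cite[Theorem~B]{CS}.

\begin{lemma}[containers]\label{lem:cont}
Let $0<q\le\frac12$ and $\theta>0$, and let $\cI$ be a family of subgraphs of
$K_N$ that is closed under deleting edges. One can assign to each $T\in\cI$ a
graph $Q(T)\supseteq T$ so that
\begin{enumerate}
\item every $I\in\cI$ satisfies $T\subseteq I\subseteq Q(T)$ for some $T$ with
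$|T|\le qN^2/\theta$;
\item for every $T\in\cI$, the graph $G=Q(T)$ satisfies
$\Prob(G_q\in\cI)\ge\frac12\exp(-2\theta qN^2)$.
\end{enumerate}
\end{lemma}

The second is a standard consequence of the regularity lemma. We obtain it
instead from the pigeonhole principle, passing to sparse pairs in the spirit of
Graham, R\"odl and Ruci\'nski~\cite{GRR}.

\begin{lemma}[rich colour classes]\label{lem:rich}
For every $r$ there is $\alpha\in(0,1)$ such that the following holds for large
$N$. If none of $Q_1,\dots,Q_r\subseteq K_N$ is $\alpha$-rich, then at least
$\alpha^2N^2/2$ edges of $K_N$ lie in no $Q_i$.
\end{lemma}

\section{Proof of the main theorems}\label{sec:main}

The first two lemmas show that the containers of non-universal graphs are not
rich. We then finish with the union bound of Nenadov and Steger~\cite{NS}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\Delta\ge2$. Take $\alpha$ from Lemma~\ref{lem:rich}, and then
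$c$, $\gamma$ and $K$ from Lemma~\ref{lem:exp}. Set
\[\theta=\frac\gamma4,\qquad\rho=\frac{\alpha^2}2,\qquad\kappa=\frac\rho{2r},
\qquad\xi=\frac{\rho\theta}{4r\log(1/\kappa)},\qquad
C=\frac{\max\{K,6/\gamma\}}\xi.\]
Let $N$ be large, let $CN^{-1/\lambda}\le p\le1$, and put $q=\xi p$. Then
$KN^{-1/\lambda}\le q\le\frac12$ and $\gamma qN^2\ge6N^{2-1/\lambda}$.

Apply Lemma~\ref{lem:cont} to the family $\cI$ of subgraphs of $K_N$ that are
$F$-free for at least one $F\in\cF(\lambda,\Delta,cN)$. If $G$ is $\alpha$-rich,
then Lemmas~\ref{lem:dens} and~\ref{lem:exp} give
\[\Prob(G_q\in\cI)\le\exp\big(2N^{2-1/\lambda}-\gamma qN^2\big)
<\tfrac12\exp(-2\theta qN^2).\]
By Lemma~\ref{lem:cont}(b), therefore, no $Q(T)$ is $\alpha$-rich.

Suppose that $\Gamma=G(N,p)$ has an $r$-colouring with all colour classes in
$\cI$. By Lemma~\ref{lem:cont}(a) there are edge-disjoint $T_1,\dots,T_r\in\cI$,
with at most $t=rqN^2/\theta$ edges in total, such that
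\begin{equation}\label{eq:sandwich}
T_1\cup\dots\cup T_r\subseteq\Gamma\subseteq Q(T_1)\cup\dots\cup Q(T_r).
\end{equation}
For fixed $T_1,\dots,T_r$ with $j$ edges in total, the right-hand side misses at
least $\rho N^2$ edges by Lemma~\ref{lem:rich}. So~\eqref{eq:sandwich} has
probability at most $p^j\exp(-\rho pN^2)$. There are at most $(rN^2)^j/j!$ such
tuples, and
\[\sum_{j\le t}\frac{(rpN^2)^j}{j!}\le\kappa^{-t}\exp(\kappa rpN^2)
=\exp\big(\tfrac34\rho pN^2\big).\]
Thus $\Gamma$ fails to be $r$-partition universal with probability at most
$\exp(-\rho pN^2/4)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AB}]
Apply Theorem~\ref{thm:main}, decreasing $c$ so that $c^{-1}\ge C$, with the
values of $\lambda$ in the corresponding parts of Lemma~\ref{lem:dens}. For (b),
note that $(\Delta+2)/2$ equals $5/2$ when $\Delta=3$ and is at most $\Delta-1$
when $\Delta\ge4$.
\end{proof}

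\section{Switching one component: The proof of Lemma~\ref{lem:exp}}
\label{sec:switch}

\begin{proof}[Proof of Lemma~\ref{lem:exp}]
Put $\beta_0=\beta(\alpha)$ and
\[c=\alpha\beta_0,\quad L=\frac{2^{\Delta+1}\Delta}{\alpha\beta_0},\quad
\delta=\frac{\beta_0}{4L^2},\quad\gamma=\frac{\delta^2}2,\quad
K=\max\Big\{2L,\ \frac1\gamma\log\frac1{\beta_0\delta}\Big\}.\]
Let $d$, $s$ and $V_0,\dots,V_\Delta$ witness that $G$ is $\alpha$-rich. Write
$\beta=\beta(d)\ge\beta_0$, $\eps=\eps(d)$ and $\eta=\exp(-\delta^2qN^2)$. Note
that $v(F)\le cN\le\beta s$.

Colour $F$ properly with $0,\dots,\Delta$, and write $V_x=V_i$ if the vertex $x$
has colour $i$. Let $W=G_q$. Independently, choose $\phi$ uniformly from the
injections $V(F)\to[N]$ with $\phi(x)\in V_x$ for all $x$. Given $W$ and the
images of any set of other vertices, $\phi(x)$ is uniform on the unused part of
$V_x$, and so it takes each value with probability at most $2/s$.

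For $U\subseteq V(F)$ define
\[W_U=W\cup\phi\big(F[U]\big),\qquad
\cE_U=\{W_U\text{ is an $F$-free subgraph of }G\},\qquad z(U)=\Prob(\cE_U).\]
We have to bound $z(\emptyset)$, and may assume that it is positive. Fix a set $U$
that maximises $\beta^{-|U|}z(U)$. Since $z(V(F))=0$, there is a vertex
$x\notin U$. Let $U^+=U\cup\{x\}$. By maximality,
\begin{equation}\label{eq:max}
z(U^+)\le\beta z(U)\qquad\text{and}\qquad
z(U\setminus A)\le\beta^{-|A|}z(U)\quad\text{for all }A\subseteq V(F).
\end{equation}
Let $\cB$ be the event that $\cE_U$ holds and $W_{U^+}\subseteq G$, but $W_{U^+}$
contains a copy of $F$. We bound its probability from below and from above.

\begin{claim}\label{cl:lower}
$\Prob(\cB)\ge\beta z(U)$.
\end{claim}

\begin{proof}
Let $A$ be the set of neighbours of $x$ in $U$. Let $\cD$ be the event that
$\phi(A)$ has fewer than $d^\Delta s$ common $G$-neighbours in $V_x$. Condition on
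$W$ and $\phi|_{U\setminus A}$, and reveal the images of $A$ one at a time,
keeping track of their common neighbourhood $X\subseteq V_x$. While
$|X|\ge d^\Delta s\ge\eps s$, each other part has fewer than $\eps s$ vertices
with fewer than $d|X|$ neighbours in $X$. The next image is one of these with
probability at most $2\eps$. So $\cD$ has conditional probability at most
$2\Delta\eps$. The event $\cE_U$ implies $\cE_{U\setminus A}$, which is decided by
the conditioning. Hence by~\eqref{eq:max},
\[\Prob(\cE_U\cap\cD)\le2\Delta\eps\,z(U\setminus A)
\le2\Delta\eps\beta^{-\Delta}z(U)=\tfrac12z(U).\]
Now condition on an outcome of $W$ and $\phi|_U$ in $\cE_U\setminus\cD$. At least
$d^\Delta s-v(F)\ge4\beta s$ of the common neighbours are unused, so
$W_{U^+}\subseteq G$ with probability at least $4\beta$. Therefore
$\Prob(\cB)\ge2\beta z(U)-z(U^+)\ge\beta z(U)$.
\end{proof}

Say that a graph $Y$ \emph{blocks} an edge $e\in G$ if $Y$ is an $F$-free subgraph
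of $G$ but $Y+e$ contains a copy of $F$. For $U'\subseteq V(F)$, let $b(U')$ be
the expected number of edges blocked by $W_{U'}$.

\begin{claim}\label{cl:block}
For every $U'\subseteq V(F)$ we have $b(U')\le N^2\big(\delta z(U')+\eta\big)$.
\end{claim}

\begin{proof}
By~\eqref{eq:plant}, an edge $e\in G$ is blocked with probability
$z(U')-q^{-1}\Prob(\cE_{U'}\text{ and }e\in W)$. Summing over $e$ gives
\[b(U')=\Exp\Big[\mathbf 1_{\cE_{U'}}\big(|G|-|W|/q\big)\Big].\]
The quantity $|G|-|W|/q$ is at most $N^2$. By Chernoff's inequality and
$|G|\le N^2/2$, it exceeds $\delta N^2$ with probability at most $\eta$.
\end{proof}

\begin{claim}\label{cl:upper}
$\Prob(\cB)\le2L^2\big(\delta z(U)+\eta\big)$.
\end{claim}

\begin{proof}
Fix a linear order on the copies of $F$ in $K_N$. If $Y$ blocks $e$, let $H(Y,e)$
be the first copy of $F$ in $Y+e$. This copy contains $e$.

\smallskip\noindent\emph{The switching.}
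Suppose that $\cB$ occurs. Take a maximal $F$-free graph $Y$ with
$W_U\subseteq Y\subseteq W_{U^+}$, and an edge $e\in W_{U^+}\setminus Y$. Then $Y$
blocks $e$, and $e=\phi(xy)$ for some neighbour $y\in U$ of $x$. Let $H=H(Y,e)$.
Consider the graph formed by the edges $f$ of $F[U^+]$ with $\phi(f)\in H$, and
let $J$ be its component containing $xy$. With $U'=U\setminus V(J)$ and
$S=\phi(J)-e$, we have
\begin{equation}\label{eq:switch}
H-e\ \subseteq\ W_{U'}\cup S\ \subseteq\ Y.
\end{equation}
The second inclusion holds because $W_{U'}\subseteq W_U$ and $S\subseteq H-e$. For
the first, an edge of $H-e$ outside $W$ is $\phi(f)$ for some edge $f$ of
$F[U^+]$. Since $J$ is a component, either $f$ is an edge of $J$, so that
$\phi(f)\in S$, or $f$ has no endpoint in $V(J)$, so that $\phi(f)\in W_{U'}$.
It follows from~\eqref{eq:switch} that $W_{U'}\cup S$ still blocks $e$, and that
$H$ is still the first copy of $F$ created by adding $e$.

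\smallskip\noindent\emph{Its cost.}
Now fix a connected graph $J\subseteq F[U^+]$, an edge $xy$ of $J$ at $x$, and an
embedding $\psi$ of $J$ into $G$. Write $a=v(J)$, $U'=U\setminus V(J)$,
$e=\psi(xy)$ and $S=\psi(J)-e$. Let $\cA(J,y,\psi)$ be the event that
\[W_{U'}\text{ blocks }e\qquad\text{and}\qquad\psi(J)\subseteq H(W_{U'},e).\]
This event depends only on $W$ and $\phi|_{U'}$. We have just shown that if $\cB$
occurs, then for some triple $(J,y,\psi)$ we have $\phi|_{V(J)}=\psi$, and
$\cA(J,y,\psi)$ holds with $W\cup S$ in place of $W$. As $V(J)$ and $U'$ are
disjoint, \eqref{eq:plant} shows that for a given triple this has probability at
most
\[(2/s)^a\,q^{-|S|}\,\Prob\big(\cA(J,y,\psi)\big)
\le(2/s)^a\,(N/K)^{a-2}\,\Prob\big(\cA(J,y,\psi)\big).\]
Here we used $|S|=e(J)-1\le\lambda(a-2)$ and $q^{-\lambda}\le N/K$.

\smallskip\noindent\emph{The sum over triples.}
Fix $J$ and $y$, and an outcome of $W$ and $\phi$. To specify a map $\psi$ for
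which $\cA(J,y,\psi)$ holds, first choose the blocked edge $e$ and its
orientation. This determines $H(W_{U'},e)$, a graph of maximum degree at most
$\Delta$. Since $J$ is connected, its remaining vertices can then be placed one by
one, each in at most $\Delta$ ways. By Claim~\ref{cl:block} and~\eqref{eq:max},
\[\sum_\psi\Prob\big(\cA(J,y,\psi)\big)\le2\Delta^{a-2}\,b(U')
\le2\Delta^{a-2}N^2\beta^{-a}\big(\delta z(U)+\eta\big).\]
There are at most $2^{\Delta a}$ choices of $J$ with $a$ vertices: explore $J$
from $x$, and record at each vertex which of its edges in $F$ belong to $J$. There
are at most $\Delta$ choices of $y$. Using $2\Delta^{a-1}\le\Delta^a$,
$s\ge\alpha N$ and $K\ge2L$, we conclude that
\begin{align*}
\Prob(\cB)&\le\big(\delta z(U)+\eta\big)\sum_{a\ge2}
\Big(\frac{2^{\Delta+1}\Delta N}{\beta s}\Big)^aK^{2-a}\\
&\le\big(\delta z(U)+\eta\big)\,L^2\sum_{a\ge2}(L/K)^{a-2}
\le2L^2\big(\delta z(U)+\eta\big).\qedhere
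\end{align*}
\end{proof}

Since $\beta\ge4L^2\delta$, Claims~\ref{cl:lower} and~\ref{cl:upper} give
$z(U)\le\eta/\delta$. Finally, by~\eqref{eq:max}, the choice of $K$ and $qN\ge K$,
\[z(\emptyset)\le\beta^{-|U|}z(U)\le(\beta_0\delta)^{-N}\eta
\le\exp(\gamma KN-2\gamma qN^2)\le\exp(-\gamma qN^2).\qedhere\]
\end{proof}

\section{Containers: The proof of Lemma~\ref{lem:cont}}\label{sec:cont}

Following~\cite{CS}, we put an edge into $Q(T)$ if it is almost as likely as usual
to appear when a random graph is conditioned to extend $T$ within $\cI$.

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
Let $W=G(N,q)$ and $\pi(T)=\Prob(W\cup T\in\cI)$. For $T\in\cI$ we have
$\pi(T)\ge\Prob(W=\emptyset)\ge\exp(-qN^2)$, and we define
\[Q(T)=\big\{e\in K_N:\ \pi(T+e)\ge\exp(-\theta)\,\pi(T)\big\}\supseteq T.\]
Given $I\in\cI$, choose $T\subseteq I$ to minimise $\exp(\theta|T|)\,\pi(T)$.
Comparison with $T+e$ for $e\in I\setminus T$ gives $I\subseteq Q(T)$. Comparison
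with the empty graph gives $\exp(\theta|T|-qN^2)\le1$. This proves (a).

For (b), let $G=Q(T)$, and let $X$ be distributed as $W\cap G$ conditioned on
$W\cup T\in\cI$. Then $X\in\cI$ always. By~\eqref{eq:plant}, every $e\in G$
satisfies
\[\Prob(e\in X)=q\,\pi(T+e)/\pi(T)\ge(1-\theta)q.\]
Reveal $X$ edge by edge in a fixed order, and let $q_e$ be the conditional
probability that $e\in X$ given the earlier edges. Since $\cI$ is closed under
deleting edges, $q_e\le q$. So $\sigma=\sum_{e\in G}(q-q_e)$ is a non-negative
function of $X$ with mean at most $\theta qN^2/2$. By Markov's inequality,
$\sigma\le\theta qN^2$ with probability at least $\frac12$. For each outcome $S$
of $X$ with $\sigma\le\theta qN^2$, the inequality
$1-q_e\le(1-q)\exp\big(2(q-q_e)\big)$ gives
\[\Prob(X=S)=\prod_{e\in S}q_e\prod_{e\in G\setminus S}(1-q_e)
\le\exp(2\theta qN^2)\,\Prob(G_q=S).\]
Summing over these outcomes, which all lie in $\cI$, proves (b).
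\end{proof}

\section{Rich colour classes: The proof of Lemma~\ref{lem:rich}}\label{sec:rich}

We shrink a family of vertex sets until further shrinking creates no new sparse
pair, and then apply Ramsey's theorem.

\begin{proof}[Proof of Lemma~\ref{lem:rich}]
Let $R$ be the $r$-colour Ramsey number of $K_{\Delta+1}$, and let $k=r\binom R2$.
Starting from $t_0=1$, define $d_j=1/(2rt_j^2)$ and
$t_{j+1}=\lceil t_j/\eps(d_j)\rceil$. Put $\alpha=\min\{d_k,1/(2Rt_k)\}$ and
$m=\lfloor N/(Rt_k)\rfloor$, so that $m\ge\alpha N$ for large $N$. Suppose that
fewer than $\alpha^2N^2/2\le m^2/2$ edges lie in no $Q_i$. We show that some $Q_i$
is $\alpha$-rich.

Given disjoint vertex sets $U_1,\dots,U_R$, each of size at least $m$, call
$(i,\{a,b\})$ \emph{sparse} if $e_{Q_i}(U_a,U_b)<m^2/(2r)$. By our supposition,
for each $\{a,b\}$ there is an $i$ for which $(i,\{a,b\})$ is not sparse. For
$0\le j\le k$, let $h_j$ be the largest number of sparse $(i,\{a,b\})$ over all
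choices of $R$ disjoint sets of size $t_jm$. Shrinking the sets preserves
sparseness, so $k>h_0\ge\dots\ge h_k\ge0$. Hence $h_j=h_{j+1}$ for some $j<k$.

Fix sets $U_1,\dots,U_R$ of size $s=t_{j+1}m$ that attain $h_{j+1}$. By Ramsey's
theorem there are an index $i$ and $\Delta+1$ of the sets such that $(i,\{a,b\})$
is not sparse for any two $U_a,U_b$ among them. For such $a$ and $b$, all
$X\subseteq U_a$ and $Y\subseteq U_b$ of size $t_jm$ satisfy
\[e_{Q_i}(X,Y)\ge m^2/(2r)=d_j|X||Y|.\]
Indeed, otherwise we could replace $U_a$ and $U_b$ by $X$ and $Y$, shrink the other
sets arbitrarily to size $t_jm$, and obtain $h_j>h_{j+1}$. By averaging,
$e_{Q_i}(X,Y)\ge d_j|X||Y|$ also holds for all larger subsets, and in particular
for those of size at least $\eps(d_j)s\ge t_jm$. Since $d_j\ge\alpha$ and
$s\ge\alpha N$, the graph $Q_i$ is $\alpha$-rich.
\end{proof}

\end{document}
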